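\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumitem, tikz}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\newcommand{\tri}{\mathbin{\triangle}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{A direct proof of the ordinary circles theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A circle is ordinary for a finite planar set if exactly three points of the set lie on it.
Lin, Makhul, Nassajian Mojarrad, Schicho, Swanepoel, and De Zeeuw found, for large $n$, the least number of ordinary circles of $n$ points that are neither collinear nor concyclic, and showed that a set with fewer than $\frac12n^2-Cn$ ordinary circles is covered by two disjoint circles, one of which may be a line.
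Their proof rests on the Green--Tao structure theorem for ordinary lines and on a bound of Elekes--Szab\'o type.
We give a short proof that needs neither, and quotes nothing beyond Euler's formula and classical facts about plane curves.
The same argument gives the structure of sets with at most $Kn^2$ ordinary circles as soon as $n$ is a large multiple of $K^3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}

An \emph{ordinary line} of a finite set $P\subset\RR^2$ is a line through exactly two of its points, and an \emph{ordinary circle} is a circle through exactly three.
By the Sylvester--Gallai theorem, a non-collinear set always has an ordinary line.
Green and Tao \cite{GT13} proved that $n$ non-collinear points have at least $n/2$ of them when $n$ is large, by classifying the sets with $O(n)$ ordinary lines.

The problem for circles goes back to Elliott \cite{E67}, who found a quadratic lower bound.
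The constant was raised by B\'alintov\'a and B\'alint \cite{BB94} and by Zhang \cite{Z11}, and the correct value $\frac14$ was obtained by Nassajian Mojarrad and De Zeeuw \cite{MZ}.
Lin, Makhul, Nassajian Mojarrad, Schicho, Swanepoel, and De Zeeuw \cite{L18} then determined the exact minimum for large $n$.
They invert in points of $P$, a device due to Motzkin \cite{M51}, and apply the full classification of Green and Tao.
To dispose of the last few exceptional points they use a theorem of Raz, Sharir, and De Zeeuw \cite{RSZ} on collinear triples on algebraic curves.

Two other routes to the structure of sets with few ordinary circles pass through ordinary planes in space.
Ball \cite{B18} develops a three-dimensional version of the grids of Green and Tao and studies pencils of quadrics.
Lin and Swanepoel \cite{LS19} combine the work of Green and Tao with trisecant lemmas and the theory of space quartics.
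Our aim is a proof that stays in the plane and takes no structure theorem as input.

\subsection{Results}

We prove the following theorem, which is \cite[Theorem~1.1]{L18}.

\begin{theorem}[Ordinary circles]\label{thm:main}
\mbox{}
\begin{enumerate}
\item For all large $n$, the least number of ordinary circles of an $n$-point subset of $\RR^2$ contained in no line and no circle is
\[
\begin{cases}
\frac14n^2-\frac32n & \text{if } n \equiv 0 \pmod{4},\\
\frac14 n^2 - \frac34n + \frac12 & \text{if } n \equiv 1 \pmod{4},\\
\frac14n^2 - n & \text{if } n \equiv 2 \pmod{4},\\
\frac14 n^2 - \frac54n + \frac32 & \text{if } n \equiv 3 \pmod{4}.
\end{cases}
\]
\item There is a constant $C$ such that every $n$-point subset of $\RR^2$ with fewer than $\frac12n^2-Cn$ ordinary circles is covered by two disjoint circles, or by a circle and a line disjoint from it.
\end{enumerate}
\end{theorem}

We identify $\RR^2$ with $\CC$ and add a point $\infty$, which lies on every line.
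Circles and lines are together called \emph{generalised circles}.
They are permuted by M\"obius transformations, and any three points lie on exactly one of them.
A generalised circle is \emph{ordinary} if it contains exactly three points of the given set.
Thus the ordinary circles are the ordinary generalised circles that avoid $\infty$.
All constants implicit in the $O$-notation are absolute.

On the way to Theorem~\ref{thm:main} we prove a structure theorem, whose terms are explained in Sections~\ref{sec:curves}--\ref{sec:constr}.

\begin{theorem}[Structure theorem]\label{thm:strong}
There is a constant $C_0$ with the following property.
Let $K\ge1$, and let $P\subset\RR^2$ be a set of $n\ge C_0K^3$ points with at most $Kn^2$ ordinary generalised circles.
Then some M\"obius image of $P$ is obtained by adding and deleting $O(K)$ points from one of the following:
\begin{enumerate}
\item a subset of a line;
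\item a coset $x+H$ of a finite subgroup of an irreducible circular cubic, with $4x\in\omega+H$;
\item a double polygon.
\end{enumerate}
\end{theorem}

This classification appears in \cite[Theorem~1.5]{L18} for $n$ doubly exponential in a power of $K$, and in \cite{LS19} for $n\ge CK^8$.
(There the singular cubic that can occur in (ii) is inverted into an ellipse.)
We do not consider the orchard problem for circles, which is also solved in \cite{L18}.

Two observations account for the simplification.
The first concerns the opening step of Green and Tao, which combines Melchior's use of Euler's formula \cite{M41} with Chasles's theorem to cover a set by few cubics.
We arrange this step so that it covers all \emph{pairs} of points, by subsets of cubics of small total size (Proposition~\ref{prop:blocks}).
Counting pairs then shows that two curves that each contain many of the points must fit together in one cubic.
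After inversion, this single inequality excludes curves of high degree, excludes a third circle, and bounds the number of stray points.
It says nothing about unions of many lines, the hardest case in \cite{GT13}, but here that does not matter, because we can choose a centre of inversion that turns the lines into circles.

The second observation is that the circles of a double polygon through a given point correspond to lattice points on a curve $\cos v=\lambda\cos u+\nu$.
Jarn\'{\i}k's elementary argument for convex arcs \cite{J26} bounds their number.
This replaces both the theorem from \cite{RSZ} and the analysis of bitangent circles in \cite[Lemma~6.5]{L18}.

The general plan (curves, then cosets, then counting) and the extremal examples are those of \cite{L18}, but we prove every step that we share with that paper.
Sections~\ref{sec:curves} and~\ref{sec:groups} collect the classical geometry, and Section~\ref{sec:constr} describes the examples.
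Theorem~\ref{thm:strong} is proved in Section~\ref{sec:structure}, and Theorem~\ref{thm:main} in Section~\ref{sec:extremal}.

\section{Curves and inversion}\label{sec:curves}

Curves are complex algebraic plane curves, and irreducibility is over $\CC$.
A \emph{cubic} is the zero set of any non-zero cubic form, so it may be reducible.
We use B\'ezout's theorem, the fact that an irreducible curve of degree $D$ has at most $\binom{D-1}{2}$ singular points, and the fact that any nine points lie on a cubic \cite{W78}.
We also need the following theorem; see \cite{EGH96}.

\begin{theorem}[Chasles]\label{thm:chasles}
If three lines meet three other lines in nine distinct points, then a cubic through eight of these points passes through all nine.
\end{theorem}

A curve is \emph{real} if it equals its complex conjugate.
By B\'ezout's theorem, an irreducible curve of degree $D$ with more than $D^2$ real points is real.
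A real cubic is \emph{circular} if it contains the two points $[\pm i:1:0]$, which lie on every circle.

We use the coordinates $z=x+iy$ and $w=x-iy$, in which the real points are those with $w=\bar z$.
The equation $F(z,w)=0$ of a real irreducible curve has the same degree $d\ge1$ in $z$ as in $w$, called the \emph{circular degree} of the curve.
If $d=1$ and there are at least two real points, then the curve is a generalised circle.
For $p\in\CC$ let
\[ I_p(z)=\frac1{z-p}, \]
which up to an isometry is inversion in $p$.

\begin{lemma}\label{lem:inversion}
Let $\gamma$ be a real irreducible curve of circular degree $d$, with multiplicity $\mu\ge0$ at a point $p\in\RR^2$.
Then $I_p$ maps the real points of $\gamma$ other than $p$ into a real irreducible curve $\gamma_p$ of degree $2d-\mu$.
If $d=2$ and $\mu=1$, then $\gamma_p$ is a circular cubic.
\end{lemma}

\begin{proof}
Write $F(p+z,\bar p+w)=\sum c_{jk}z^jw^k$, and define $\gamma_p$ by $\sum c_{jk}z^{d-j}w^{d-k}=0$.
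The least value of $j+k$ with $c_{jk}\neq0$ is $\mu$, which gives the degree.
Neither polynomial is divisible by $z$ or $w$, so the substitution $(z,w)\mapsto(1/z,1/w)$ would turn a factorisation of the second into one of the first.
If $d=2$ and $\mu=1$, the terms of degree three are multiples of $zw=x^2+y^2$.
\end{proof}

\section{Groups on circular curves}\label{sec:groups}

\subsection{Irreducible circular cubics}

Let $\Gamma$ be an irreducible real cubic.
We recall its group law; see \cite{Bix, W78} or \cite[Section~II.6]{H77}.
With a real inflection point as zero, the smooth complex points of $\Gamma$ form an abelian group in which $2x=0$ has at most four solutions.
If a line or conic meets $\Gamma$ only in smooth points, then the points of intersection, with multiplicity, sum to zero.
The real smooth points form a subgroup $\Gamma^*$.

Now let $\Gamma$ be circular.
The line at infinity meets it in $[\pm i:1:0]$ and in a third point, which is real and which we call $\omega$.
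These three intersections are simple, so the three points are smooth and sum to zero.

\begin{lemma}\label{lem:cubicgroup}
A circle through distinct points $a,b,c\in\Gamma^*$ meets $\Gamma$, with multiplicity, in $[\pm i:1:0]$, $a$, $b$, $c$, and $\omega-a-b-c$.
\end{lemma}

\begin{proof}
The sixth intersection either coincides with one of the first five or is simple, so it is a smooth point.
The six points sum to zero, and the first two sum to $-\omega$.
\end{proof}

\subsection{Two generalised circles}\label{sec:twocircles}

Let $\sigma_1$ and $\sigma_2$ be distinct generalised circles.
According as they have two, one, or no common points, a M\"obius transformation brings them into one of the following positions (for the last, see \cite[Section~5.7]{CG67}).
In each case we label both $\sigma_1\setminus\sigma_2$ and $\sigma_2\setminus\sigma_1$ by an abelian group $G$, which we write additively.
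\begin{itemize}
\item Two lines through $0$: the label is the signed distance from $0$, and $G=(\RR\setminus\{0\},\times)$.
\item Two horizontal lines: the label is the real part, and $G=\RR$.
\item Two circles centred at $0$: the label is the argument, and $G=\RR/2\pi\ZZ$.
\end{itemize}

\begin{lemma}\label{lem:circlegroup}
Let $a\ne a'$ be labelled points on one of $\sigma_1,\sigma_2$, and let $b$ and $b'=a+a'-b$ be labelled points on the other.
The generalised circle through $a,a',b$ meets $\sigma_1\cup\sigma_2$ exactly in $a,a',b,b'$, with a tangency at $b$ if $b=b'$.
\end{lemma}

\begin{proof}
In the first position, compute the power of the point $0$ along both lines.
In the other two, reflect in the perpendicular bisector of $a$ and $a'$.
\end{proof}

\section{Constructions}\label{sec:constr}

\subsection{Double polygons}\label{sec:double}

Let $m\ge5$ and $r>1$, let $H_m$ be the subgroup of order $m$ of $\RR/2\pi\ZZ$, and let $\eta\in\{0,\pi/m\}$.
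The set
\[ S=\{e^{i\theta}:\theta\in H_m\}\cup\{re^{i\theta}:\theta\in\eta+H_m\} \]
is a \emph{double polygon}, and it is \emph{aligned} if $\eta=0$.
Write $\sigma_1$ and $\sigma_2$ for its inner and outer circle.

Call a generalised circle other than $\sigma_1,\sigma_2$ \emph{mixed} if it contains at least three points of $S$.
Since $2\eta\in H_m$, Lemma~\ref{lem:circlegroup} shows that a mixed circle meets $\sigma_1\cup\sigma_2$ only in points of $S$.
It is symmetric in one of the $m$ \emph{axes} through $0$ at angles $\pi j/m$.
It is ordinary if it is tangent to $\sigma_1$ or $\sigma_2$, and otherwise it contains two vertices of each polygon.

The line through $0$ and a vertex $s$ contains $\eps$ vertices of the other polygon, where
\[
\eps=\begin{cases}
1&\text{if $m$ is odd},\\
2&\text{if $m$ is even and $S$ is aligned},\\
0&\text{otherwise}.
\end{cases}
\]
The other $m-\eps$ vertices of that polygon form mirror pairs, so $\frac12(m-\eps)$ ordinary generalised circles have their tangency at $s$.
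Each of these $m-\eps$ vertices is also the point of tangency of one ordinary generalised circle through $s$.
Hence
\begin{equation}\label{eq:count}
\begin{gathered}
\text{$S$ has $m(m-\eps)$ ordinary generalised circles,}\\
\text{and each vertex lies on $\tfrac32(m-\eps)$ of them.}
\end{gathered}
\end{equation}

\subsection{The extremal examples}\label{sec:examples}

Let $S$ be aligned, so that $\eps$ is as large as the parity of $m$ allows.

For $n=2m$, take $r=1/\cos(2\pi/m)$.
The tangent line to $\sigma_1$ at each inner vertex then contains two outer vertices.
These are the only lines with exactly three points of $S$, so the number of ordinary circles is
\begin{equation}\label{eq:even}
m(m-\eps)-m.
\end{equation}

For $n=2m-1$, take $I_s(S\setminus\{s\})$ for a vertex $s$.
Its ordinary circles are the images of the ordinary generalised circles of $S$ that avoid $s$, so their number is
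\begin{equation}\label{eq:odd}
(m-\tfrac32)(m-\eps).
\end{equation}

With $\eps=2$ for even $m$ and $\eps=1$ for odd $m$, the numbers \eqref{eq:even} and \eqref{eq:odd} are the four values in Theorem~\ref{thm:main}.

\section{The structure theorem}\label{sec:structure}

\subsection{Covering pairs by cubics}

The method of the next proof is that of \cite[Sections~3--5]{GT13}.
Instead of building a grid along one dual line, we pass a cubic from triangle to triangle through a whole connected region.

\begin{prop}\label{prop:blocks}
Let $X\subset\RR^2$ be a set of $N$ points with $t$ ordinary lines.
There is a family of subsets of $X$, called blocks, such that each block lies on a cubic, any two points of $X$ lie in a common block, and the sizes of the blocks sum to $O(N+t)$.
\end{prop}

\begin{proof}
If $X$ lies on a cubic, one block suffices, so assume that it does not.
Then $N>9$, and the lines dual to the points of $X$ are not concurrent.
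They dissect $\RR\PP^2$ into polygons.
A vertex $v$ of the dissection lies on $k_v\ge2$ of these lines, and is dual to a line $v^*$ containing $k_v$ points of $X$.
A face $f$ has $s_f\ge3$ sides.
The number of edges is $\sum k_v=\frac12\sum s_f$, so Euler's formula $V-E+F=1$ becomes Melchior's identity
\[ \sum_{k_v\ge4}(k_v-3)+\sum_{s_f\ge4}(s_f-3)=t-3. \]

Call $v$ \emph{defective} if $k_v\neq3$ or if $v$ lies on a face that is not a triangle.
The sum of $k_v$ over the defective vertices is at most
\[ 2t+\sum_{k_v\ge4}4(k_v-3)+\sum_{s_f\ge4}12(s_f-3)\le14t. \]
Call a vertex \emph{regular} if its graph distance from every defective vertex is at least two, \emph{good} if this distance is at least three, and \emph{bad} if it is not good.
A vertex $v$ has at most $2k_v$ neighbours, and a non-defective vertex lies on three lines.
Adjoining all neighbours to the defective vertices twice therefore multiplies the sum above by at most $7^2$, and
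\begin{equation}\label{eq:bad}
\sum_{v\text{ bad}}k_v=O(t).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4, thick]
\fill[black!12] (0,0)--(0:1)--(60:1)--cycle;
\foreach \a/\b/\j in {0/60/1,60/120/2,120/180/3,180/240/4,240/300/5,300/360/6}{
  \draw (0,0)--(\a:1)--(\b:1);
  \fill (\a:1) circle (1.2pt);
  \node at (\a:1.25) {$u_{\j}$};
}
\fill (0,0) circle (1.2pt);
\node at (270:0.3) {$v$};
\end{tikzpicture}
\caption{The nine lines around a regular vertex}\label{fig:hexagon}
\end{figure}

Let $v$ be regular, with neighbours $u_1,\dots,u_6$ in cyclic order (Figure~\ref{fig:hexagon}).
They are distinct, since $u_j=u_{j+3}$ would give a line with only two vertices, both triple, and so $N=5$.
At the triple vertex $u_j$, the edges to $u_{j-1}$, $v$, $u_{j+1}$ are consecutive, so the three lines through $u_j$ are $u_ju_{j-1}$, $u_ju_{j+3}$, $u_ju_{j+1}$, and these are distinct.
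It follows that the nine lines $u_ju_k$ with $j$ odd and $k$ even are distinct.
Dually, $u_1^*,u_3^*,u_5^*$ meet $u_2^*,u_4^*,u_6^*$ in a set $X(v)$ of nine points.
This set consists of all points of $X$ on the lines $v^*,u_1^*,\dots,u_6^*$.
Say that a cubic \emph{fits} $v$ if it contains $X(v)$.
By Theorem~\ref{thm:chasles}, containing eight points of $X(v)$ is enough.
This has two consequences.

\emph{Some cubic fits any two adjacent regular vertices.}
Call them $v$ and $u_1$.
The set $X(u_1)$ contains the seven points of $X(v)$ on $u_6^*\cup u_1^*\cup u_2^*$.
Take a cubic through eight points of $X(u_1)$ and an eighth point of $X(v)$.

\emph{If a face has three regular vertices, a cubic that fits two of them fits the third.}
Call the first two $u_1,u_2$ and the third $v$.
Then $X(u_1)\cup X(u_2)$ contains the eight points of $X(v)$ on $u_6^*\cup u_1^*\cup u_2^*\cup u_3^*$.

Now let $W$ be a connected component of the graph induced on the good vertices.
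The faces that touch $W$ are triangles with regular vertices, and any two are linked by a chain of such faces in which consecutive members share an edge.
Hence a single cubic fits every vertex of $W$.
Take as blocks the set $X\cap\bigcup_{v\in W}v^*$ for each component $W$, and the collinear set $X\cap v^*$ for each bad vertex $v$.
Any two points of $X$ lie on some $v^*$, and so in a common block.
If the line dual to $x\in X$ carries $b$ bad vertices, then it meets at most $b+1$ components, so $x$ lies in at most $2b+1$ blocks.
Summing over $x$ and using \eqref{eq:bad} completes the proof.
\end{proof}

\begin{corollary}\label{cor:pairs}
Let $X\subset\RR^2$ be a set of $N\ge2$ points with $t$ ordinary lines.
\begin{enumerate}
\item $X$ is covered by $O(1+t/N)$ cubics.
\item Let $\gamma$ and $\gamma'$ be irreducible curves of degree at most $12$, possibly equal. If no cubic contains $\gamma\cup\gamma'$, then $|X\cap\gamma|\,|X\cap\gamma'|=O(N+t)$.
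\end{enumerate}
\end{corollary}

\begin{proof}
Some point lies in $O(1+t/N)$ blocks, and these blocks cover $X$.
For (ii), B\'ezout's theorem shows that each block $B$ has at most $36$ points on $\gamma$ or at most $36$ points on $\gamma'$.
So $B$ contains at most $36|B|$ of the pairs in $(X\cap\gamma)\times(X\cap\gamma')$.
Sum over the blocks.
\end{proof}

\subsection{A weak structure theorem}

Sets that lie mostly on one generalised circle are handled by a direct count, as in \cite[Lemma~6.1]{L18}.

\begin{lemma}\label{lem:onecircle}
If exactly $k$ of the $n$ points of $P\subset\RR^2$ lie off a generalised circle $\sigma$, then $P$ has at least $\frac12k(n-k)(n-2k-1)$ ordinary circles.
\end{lemma}

\begin{proof}
Fix $p\in P\setminus\sigma$ and $a\in P\cap\sigma$.
The $n-k-1$ generalised circles through $p$, $a$, and another point of $P\cap\sigma$ meet one another only in $p$ and $a$.
At most $k$ of them contain $\infty$ or a second point of $P\setminus\sigma$, and the rest are ordinary circles.
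As $p$ and $a$ vary, each is counted twice.
\end{proof}

\begin{prop}\label{prop:weak}
Under the hypotheses of Theorem~\ref{thm:strong}, and after a M\"obius transformation, all but $O(K)$ points of $P$ lie on a line, on an irreducible circular cubic, or on two generalised circles that each contain at least $n/4$ points of $P$.
\end{prop}

\begin{proof}
If a generalised circle contains $2n/3$ or more points of $P$, then it misses only $O(K)$ by Lemma~\ref{lem:onecircle}, and we are done.
Assume that none does.

For $p\in P$ let $t_p$ be the number of ordinary lines of $X_p=I_p(P\setminus\{p\})$.
These lines correspond to the ordinary generalised circles through $p$, so $\sum_pt_p\le3Kn^2$.
Call a real irreducible curve of degree at most six \emph{$\delta$-rich} if it contains at least $\delta n$ points of $P$, where $\delta n\ge2$.
We claim:
\begin{equation}\label{eq:key}
\begin{gathered}
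\text{if $\gamma$ and $\gamma'$ are $\delta$-rich, then $\gamma_p\cup\gamma'_p$ lies in a cubic}\\
\text{for all but $O(K/\delta^2)$ points $p\in P$.}
\end{gathered}
\end{equation}
Indeed, Corollary~\ref{cor:pairs}(ii) gives $(\delta n-1)^2=O(n+t_p)$ for each exceptional $p$, while $\sum_p(n+t_p)=O(Kn^2)$.

Choose $o\in P$ with $t_o\le3Kn$.
By Corollary~\ref{cor:pairs}(i), $X_o$ is covered by $O(K)$ cubics.
Substituting $1/(z-o)$ and $1/(w-\bar o)$ in their equations and clearing denominators, we cover $P\setminus\{o\}$ by $O(K)$ irreducible curves of degree at most six.
Let $\delta=c/K$ for a small absolute constant $c>0$, and discard the curves with fewer than $\delta n$ points of $P$.
Those that remain cover at least $2n/3$ points.
They are real, as $\delta n>36$ when $C_0$ is large.
Hence there is a $\delta$-rich curve that is not a generalised circle, or there are two $\delta$-rich generalised circles.

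Suppose that $\gamma$ is $\delta$-rich, of circular degree $d\ge2$.
It has at most ten singular points.
By \eqref{eq:key} with $\gamma'=\gamma$ and Lemma~\ref{lem:inversion}, at all but $O(K^3)$ points $p\in P$ the multiplicity $\mu$ of $\gamma$ satisfies $\mu\le1$ and $2d-\mu\le3$.
This forces $d=2$ and $\mu=1$, so $p$ lies on $\gamma$ and $\gamma_p$ is an irreducible circular cubic.
Since $n\ge C_0K^3$, the curve $\gamma$ is therefore $\frac14$-rich.
Using \eqref{eq:key} again, now with $\delta=\frac14$, we find that it misses only $O(K)$ points of $P$.

Suppose instead that $\gamma\ne\gamma'$ are $\delta$-rich generalised circles.
If $p$ lies on neither, then $\gamma_p$ and $\gamma'_p$ are distinct circles, and no cubic contains both.
By \eqref{eq:key}, $\gamma\cup\gamma'$ misses $O(K^3)$ points of $P$.
As neither curve contains $2n/3$ points, both are $\frac14$-rich, and \eqref{eq:key} reduces the number of missed points to $O(K)$.
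\end{proof}

\subsection{Proof of the structure theorem}

We need to know that nearly closed subsets of a group are nearly cosets.
The next lemma is a variant of \cite[Proposition~A.5]{GT13} and \cite[Corollary~5.4]{L18}, and the argument is of the kind used by Fournier \cite{F77}.

\begin{lemma}\label{lem:coset}
Let $K\ge1$, and let $n/K$ be sufficiently large.
Let $A,B$ be subsets of an abelian group $G$ with $n/5\le|B|\le|A|\le n$, and let $\omega\in G$.
Suppose that $\omega-a-a'-b\in B$ for all but at most $Kn^2$ triples $(a,a',b)\in A\times A\times B$.
Then there are a finite subgroup $H$ and $x,y\in G$ with
\[ |A\tri(x+H)|=O(K),\qquad |B\tri(y+H)|=O(K),\qquad 2x+2y\in\omega+H. \]
\end{lemma}

\begin{proof}
Put $N=|B|$, $f(h)=|(B+h)\setminus B|$, and $g(s)=|(\omega-s-B)\setminus B|$.
On $N$-element sets, $|U\setminus V|$ is a metric that is invariant under translation and negation.
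So $f$ is even and subadditive, and $f(a-x)\le g(a+a')+g(x+a')$.
By hypothesis $\sum_{a,a'\in A}g(a+a')\le Kn^2$.
Averaging over $a',x\in A$, we find an $x$ for which $T=A-x$ satisfies $\sum_{h\in T}f(h)=O(Kn)$.
Since $\sum_{h\in G}(N-f(h))=N^2$, we have
\[ N(|A|-N)+\sum_{h\notin T}(N-f(h))=\sum_{h\in T}f(h)=O(Kn). \]
All terms here are non-negative.
Thus $|A|=N+O(K)$ and, with $O(K)$ exceptions, $f\le N/10$ on $T$ and $f>N/2$ off $T$.

It follows that $H=\{h:f(h)\le N/5\}$ satisfies $|H\tri T|=O(K)$, and that only $O(K)$ elements have $N/10<f\le N/2$.
Suppose that $h,h'\in H$ and $h+h'\notin H$.
Then $N/5<f(h+h')\le2N/5$, so $N/10<f(h+h'+h'')\le N/2$ for each of the $N-O(K)$ elements $h''$ with $f(h'')\le N/10$, a contradiction.
So $H$ is a subgroup.

The sum $\sum_{h\in H}f(h)=O(Kn)$ counts the pairs $(b,h)\in B\times H$ with $b+h\notin B$.
Hence $|(y+H)\setminus B|=O(K)$ for some $y\in B$, and $|B\tri(y+H)|=O(K)$ because $|H|=N+O(K)$.
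Finally, all but $O(Kn^2)$ triples have $a,a'\in x+H$ and $b,\ \omega-a-a'-b\in y+H$, and one such triple gives $2x+2y\in\omega+H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Apply Proposition~\ref{prop:weak}.
A line gives (i).

For a cubic $\Gamma$, let $A$ be the set of finite points of $P$ in $\Gamma^*$.
Only $O(n^2)$ triples $(a,b,c)\in A^3$ are collinear or have a repeated point.
If any other triple has $\omega-a-b-c\notin A$, then by Lemma~\ref{lem:cubicgroup} its circle is ordinary or contains one of the $O(K)$ points $e\in P\setminus A$.
Given $e,a,b$, there are at most two choices of $c$.
So there are $O(Kn^2)$ such triples, and Lemma~\ref{lem:coset} applies with $B=A$.
The two cosets that it provides intersect, so they coincide, and we obtain (ii).

For two generalised circles, placed as in Section~\ref{sec:twocircles}, let $A,B\subset G$ be the sets of labels of the points of $P$ on each, with $|A|\ge|B|$.
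Suppose that $a,a'\in A$ are distinct, $b\in B$, and $a+a'-b\notin B$.
By Lemma~\ref{lem:circlegroup}, the generalised circle through $a,a',b$ is ordinary or contains one of the $O(K)$ unlabelled points $e\in P$, and in the latter case $e,a,b$ determine $a'$.
So again there are $O(Kn^2)$ such triples.
By Lemma~\ref{lem:coset}, applied to $A$ and $-B$ with $\omega=0$, the sets $A$ and $B$ differ in $O(K)$ elements from cosets $x+H$ and $y+H$ with $2(x-y)\in H$.
Finite subgroups of $\RR\setminus\{0\}$ and of $\RR$ have at most two elements.
Hence the circles are concentric and $H=H_m$ for some $m$, and after a similarity the two cosets form a double polygon.
\end{proof}

\section{Extremal configurations}\label{sec:extremal}

\subsection{Circles through an extra point}

The following lemma adapts Jarn\'{\i}k's argument \cite{J26}.

\begin{lemma}\label{lem:cos}
Let $U,V$ be cosets of $H_m$ in $\RR/2\pi\ZZ$, and let $\lambda,\nu\in\RR$ with $\lambda\ne0$ and $(|\lambda|,\nu)\ne(1,0)$.
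Then $\cos v=\lambda\cos u+\nu$ has $O(m^{2/3})$ solutions $(u,v)\in U\times V$.
\end{lemma}

\begin{proof}
There are $O(1)$ solutions with $\sin u\sin v=0$.
Since we may replace $U,V$ by $\pm U,\pm V$, it suffices to count those with $0<u,v<\pi$.
They lie on the graph of $g(u)=\arccos(\lambda\cos u+\nu)$, over an interval on which $g$ is monotone and differentiable.
If $g'(u)=s$, then $c=\cos u$ satisfies
\[ \lambda^2(1-c^2)=s^2\bigl(1-(\lambda c+\nu)^2\bigr). \]
This is not an identity in $c$, as otherwise $c=\pm1$ would give $(\nu\pm\lambda)^2=1$, and so $\nu=0$ and $|\lambda|=1$.
Hence $g'$ takes each value at most twice.

Order the solutions by $u$.
The differences of consecutive solutions have the form $\frac{2\pi}m(j,k)$ with $(j,k)\in\ZZ^2$, and by the mean value theorem each occurs at most twice.
So $O(m^{2/3})$ of them have $|j|+|k|\le m^{1/3}$.
By monotonicity the numbers $|j|+|k|$ sum to at most $m$, so at most $m^{2/3}$ of them exceed $m^{1/3}$.
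\end{proof}

\begin{lemma}\label{lem:extra}
Let $S$ be a double polygon with $2m$ points, where $m$ is large, and let $z\in\CC\cup\{\infty\}$ be a point not in $S$.
\begin{enumerate}
\item At most $m$ ordinary generalised circles of $S$ pass through $z$.
\item At least $m^2$ generalised circles through $z$ contain exactly two points of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\in\sigma_1\cup\sigma_2$, then no mixed circle contains $z$.
This gives (i), and for (ii) we take the generalised circles through $z$ and one vertex of each polygon.

Otherwise, since $z\mapsto re^{i\eta}/z$ preserves $S$ and exchanges $0$ and $\infty$, we may assume that $z=\rho e^{i\psi}$ is finite, with $\rho\ne1,r$.
A mixed circle with its axis at angle $\phi$ meets $S$ in points $e^{i(\phi\pm u)}$ and $re^{i(\phi\pm v)}$.
It passes through $z$ if and only if
\begin{equation}\label{eq:circle}
(r^2-1)\rho\cos(\psi-\phi)=(r^2-\rho^2)\cos u+r(\rho^2-1)\cos v,
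\end{equation}
because this is the polar equation of a generalised circle through those points.
For $\rho=0$ it reads $\cos v=r\cos u$.

(i) Let $\phi$ be the argument of the point of tangency.
Then either $u=0$ and $(\phi,v)\in H_m\times(\eta+H_m)$, or $v=0$ and $(\phi,u)\in(\eta+H_m)^2$.
If $\rho\neq0$, then in each case \eqref{eq:circle} relates $\psi-\phi$ to the remaining angle as in Lemma~\ref{lem:cos}, with $\lambda\nu\ne0$, so there are only $O(m^{2/3})$ solutions.
If $\rho=0$, then $u=0$ is impossible, and each of the $m$ outer vertices is the point of tangency of at most one generalised circle through $z$.

(ii) Fix one of the $m$ axes.
Then $u$ and $v$ range over cosets of $H_m$, and \eqref{eq:circle} has the form $\cos v=\lambda\cos u+\nu$ with $\lambda\ne0$.
If $\rho=0$, then $\lambda=r>1$.
If $\rho\ne0$, then $\nu\neq0$ for every axis but at most one, and that axis contributes at most $m$ circles, since $u$ determines $\cos v$.
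By Lemma~\ref{lem:cos}, $z$ lies on $O(m^{5/3})$ mixed circles.
Each contains at most six pairs of points of $S$.
The remaining $\binom{2m}2-O(m^{5/3})\ge m^2$ pairs give the required generalised circles.
\end{proof}

\subsection{Ordinary circles}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a set of $n$ points with fewer than $\frac12n^2-Cn$ ordinary circles, where $C$ is large.
Then $n>2C$ is large as well.
We may assume that $P$ does not lie on a generalised circle, as such sets are excluded in part~(i) and trivially satisfy part~(ii).
At most $\frac13\binom n2$ lines contain exactly three points of $P$, so Theorem~\ref{thm:strong} applies with $K=1$.
Its first case is impossible, since Lemma~\ref{lem:onecircle} with $1\le k=O(1)$ would give at least $\frac12n^2-O(n)$ ordinary circles.

Replace $P$ by the M\"obius image given by the theorem, and let $q\notin P$ be the image of $\infty$.
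The number of ordinary circles of the original set is the number $M$ of ordinary generalised circles of $P$ that avoid $q$.

\medskip\noindent
\emph{The cubic case is impossible.}
Suppose that $P$ differs in $O(1)$ points from a coset $x+H$ on $\Gamma$ with $4x\in\omega+H$, and let $A$ be the set of finite points of $P$ in this coset.
Fix $a\in A$.
The map $b\mapsto c=\omega-2a-b$ permutes the coset and has at most four fixed points.
So for all but $O(1)$ choices of $b\in A$, the points $a,b,c$ are distinct and belong to $A$.
They are not collinear, since $a+b+c=\omega-a\ne0$.
By Lemma~\ref{lem:cubicgroup}, their circle is tangent to $\Gamma$ at $a$ and contains no further point of $A$.
This gives $n/2-O(1)$ circles.
They are mutually tangent at $a$, so each of the $O(1)$ points of $(P\setminus A)\cup\{q\}$ lies on at most one of them.
Each circle determines its point of tangency, so summing over $a$ gives $M\ge\frac12n^2-O(n)$, a contradiction.

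\medskip\noindent
\emph{$P$ is contained in a double polygon.}
We now know that $P$ differs in $O(1)$ points from a double polygon $S$ with $2m=n+O(1)$ points.
Let $Z=(P\tri S)\cup\{q\}$.
By \eqref{eq:count} and Lemma~\ref{lem:extra}(i), there are $m^2-O(m)$ ordinary generalised circles of $S$ that avoid $Z$, and all of them count towards $M$.
Note also that only $O(m)$ generalised circles contain two points of $Z$ and a third point in $S$.

Suppose that $z\in P\setminus S$.
Of the generalised circles given by Lemma~\ref{lem:extra}(ii), all but $O(m)$ meet $Z$ only in $z$, and these too count towards $M$.
Then $M\ge2m^2-O(m)=\frac12n^2-O(n)$, a contradiction.
Hence $P\subseteq S$.
The original set thus lies on two disjoint generalised circles, at most one of which contains $\infty$.
This proves part~(ii).

\medskip\noindent
\emph{The exact minimum.}
Let $P$ attain the minimum in part~(i).
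By Section~\ref{sec:examples} it has at most $\frac14n^2$ ordinary circles, so for large $n$ everything above applies.
Suppose that $z\in S\setminus P$ and $z\ne q$.
There are $\binom m2$ mixed circles through $z$ and two vertices of the other polygon.
All but $O(m)$ of them contain four points of $S$ and meet $Z$ only in $z$, and these count towards $M$.
Then $M\ge\frac32m^2-O(m)>\frac14n^2$, a contradiction.

Two possibilities remain.
If $P=S$, then $n=2m$ and $q\notin S$, so $M\ge m(m-\eps)-m$ by \eqref{eq:count} and Lemma~\ref{lem:extra}(i).
If $q\in S$ and $P=S\setminus\{q\}$, then $n=2m-1$ and $M=(m-\frac32)(m-\eps)$ by \eqref{eq:count}.
Both expressions are smallest when $S$ is aligned, and they are then the values \eqref{eq:even} and \eqref{eq:odd} attained in Section~\ref{sec:examples}.
\end{proof}

\end{document}
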